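\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\fib}{\mathsf f}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\adj}{adj}
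\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Moduli of Del Pezzo surfaces and Chow forms]
{Gromov--Hausdorff moduli of Del Pezzo surfaces via anticanonical rings and Chow forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Odaka, Spotti and Sun that identifies
the Gromov--Hausdorff compactification of the moduli space of
K\"ahler--Einstein Del Pezzo surfaces with an explicit algebraic moduli space.
In every degree, including one and two, the moduli space is obtained from a
single GIT quotient. The two main ingredients are an elementary computation of
the anticanonical rings of the limits, and an inequality between
Donaldson--Futaki invariants and Chow weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $d\in\{1,2,3,4\}$. Let $M_d^0$ be the set of isomorphism classes of smooth
Del Pezzo surfaces of degree $d$ that carry a K\"ahler--Einstein metric. Let
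$M_d^{GH}$ be its \emph{Gromov--Hausdorff compactification}, where convergence
includes that of the complex structures. The points added at the boundary are
K\"ahler--Einstein log Del Pezzo surfaces \cite{An,BKN,Tian}. Odaka, Spotti
and Sun \cite{OSS} identified $M_d^{GH}$ with an explicit algebraic space. This
describes all the limits, and it contains Tian's theorem \cite{Tian} that every
smooth Del Pezzo surface of degree $d$ is K\"ahler--Einstein.

We reprove their theorem, starting from the following projective varieties
$Z_d$. Each has an action of $G_d=SL(N+1)$, where $\PP^N$ is the ambient space
named below.
\begin{itemize}
\item $Z_4$ is the Grassmannian of pencils of quadrics in $\PP^4$, with the
Pl\"ucker polarization.
\item $Z_3$ is the projective space of cubics in $\PP^3$.
\item For $d\le2$, a smooth Del Pezzo surface is a double cover of a surface
$Y\subset\PP^{2d+1}$, branched in codimension one along a curve $C$. Here $Y$
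is a Veronese surface if $d=2$ and a quadric cone if $d=1$. We let $Z_d$ be the
closure of the set of all pairs (Chow form of $Y$, Chow form of $C$) that arise
in this way. It lies in a product of two projective spaces, and we polarize it
by $\cO(2,3)$.
\end{itemize}

\begin{thm}\label{MT}
Let $M_d$ be the normalization of the GIT quotient $Z_d^{ss}\git G_d$. The
projective variety $M_d$ is a moduli space of $\Q$-Gorenstein smoothable log
Del Pezzo surfaces of degree $d$, and there is a homeomorphism
$$\Phi\colon M_d^{GH}\longrightarrow M_d$$
such that $\Phi([X])$ parametrizes a surface isomorphic to $X$. Every smooth
Del Pezzo surface of degree $d$ is parametrized by $M_d$, and these surfaces
form a Zariski open dense subset.
\end{thm}

The words ``moduli space'' have the meaning given to them in \cite{OSS}; see
Definition \ref{def:moduli}. We will see that the normalization map is
bijective, so the points of $M_d$ are the polystable orbits in $Z_d$. For
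$d\ge3$ such an orbit parametrizes the surface that it defines. For $d\le2$ it
is the orbit of a pair $(Y,C)$, where $Y$ is a Veronese surface or a cone over
a rational normal curve, and it parametrizes the double cover of $Y$ defined by
$C$. There is one exception. In degree one, the orbit of the curve
\begin{equation}\label{eq:Ca}
C^a:\quad (xz-y^3)^2+z^3=0\qquad\text{on the cone }Q=\PP(1,1,2)
\end{equation}
parametrizes the toric surface $X^T=\PP^2/(\Z/9)$ of Example \ref{ex:toric}.

The case $d=4$ goes back to Mabuchi and Mukai \cite{MM}, and our argument for
$d\ge3$ is close to those of \cite{MM,OSS}. The main work in \cite{OSS} is in
degrees two and one. There the limits are found by bounding their
singularities and using the work of Manetti and Hacking--Prokhorov \cite{HP}
on degenerations of $\PP^2$ and of quadrics. The space $M_2$ is a blow-up of a
GIT quotient. The space $M_1$ comes from another GIT quotient by a weighted
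blow-up, the replacement of one surface by $X^T$, and the contraction of a
curve. These modifications were later obtained as wall crossings for K-moduli
of pairs $(Y,cC)$, by Ascher, DeVleming and Liu \cite{ADL} in degree two and by
Ascher, DeVleming, Luo, Liu and Zhao \cite{ADLLZ} in degree one. That approach
rests on the general theory of K-moduli spaces \cite{LWX,Od,LXZ}, and it also
needs a classification of the surfaces $Y$.

The proof below uses neither K-moduli theory nor these classifications, and it
involves no blow-up, contraction or gluing. The only existence theorem that it
takes as input is the following.

\begin{thm}[\cite{TY}]\label{TY}
The set $M_d^0$ is not empty.
\end{thm}

As in \cite{MM,OSS}, the proof is a continuity method in the moduli space. It
has four steps.
\begin{enumerate}
\item We compute the anticanonical ring of a limit. For $d\le2$ this only
requires its Hilbert function, an involution, and the fact that an
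anticanonical divisor has multiplicities at most $3$ (Theorem \ref{class}).
\item We show that the limits give polystable points of $Z_d$. For $d\le2$
this follows from Riemann--Roch on a curve in the total space of a test
configuration (Proposition \ref{pair}).
\item We check that smooth surfaces, and the curve $C^a$, give stable points.
For $d\le2$ no other point of $Z_d$ has to be examined.
\item An open and closed argument shows that $\Phi$ is onto
(Theorem \ref{criterion}).
\end{enumerate}

The new points are the arguments for (1) and (2) when $d\le2$, and the
resulting description of $M_1$ and $M_2$. Several other ideas are borrowed. The
use of the limiting involution comes from \cite{Tian,OSS}. The surface $X^T$,
its exceptional role, and its recognition by a degeneration with vanishing
Futaki invariant are due to \cite{OSS}. Working with the pair $(Y,\frac12C)$ is
the point of view of \cite{ADL,ADLLZ}. The local charts are constructed along
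the lines of \cite{OSS,Od,LWX}.

Section \ref{sec:GH} collects the analytic input. Section \ref{sec:AG} carries
out the general parts of the argument and reduces Theorem \ref{MT} to three
conditions on $Z_d$. These are verified for $d\ge3$ in Section \ref{sec:43},
and for $d\le2$ in Section \ref{sec:21}. Section \ref{sec:further} contains
some remarks.

\medskip
\textbf{Notation}: A \emph{log Del Pezzo surface} is a normal complex
projective surface $X$ with quotient singularities and $-K_X$ ample. Its degree
is $K_X^2$. We write $R=R(X)=\bigoplus_{m\geq0}R_m$, where $R_m=H^0(X,-mK_X)$.
K\"ahler--Einstein metrics are normalized by $\mathrm{Ric}(\omega)=\omega$.

\section{General results on the limits}\label{sec:GH}

We use the following standard facts. The space $M_d^{GH}$ is compact and
metrizable, and $M_d^0$ is dense in it. Its points are log Del Pezzo surfaces of
degree $d$ with orbifold K\"ahler--Einstein metrics. If $X_i\in M_d^0$ converge
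to $X$, then the metrics and complex structures converge smoothly on compact
subsets of the regular locus of $X$ \cite{An,BKN,Tian}. The K\"ahler--Einstein
metric of $X$ is unique up to automorphisms, and $\Aut(X)$ is reductive
\cite{BM,BBEGZ}. In particular a point of $M_d^{GH}$ is determined by its
underlying surface. Finally, smooth Del Pezzo surfaces of degree $d\le4$ have
finite automorphism groups. By the implicit function theorem, being
K\"ahler--Einstein is then an open condition in a family of such surfaces, and
the metric varies continuously.

\begin{rmk}\label{dense}
By a diagonal argument, continuity of a map from $M_d^{GH}$ to a metrizable
space can be tested on convergent sequences $X_i\to X$ with $X_i\in M_d^0$. We
may also pass to subsequences, and will do so without comment.
\end{rmk}

The next lemma is essentially contained in \cite{Tian}; see also \cite{DS}.

\begin{lem}\label{rings}
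Let $X_i\in M_d^0$ converge to $X$. There are $L^2$ isometries
$R_m(X_i)\cong R_m(X)$, for all $m$, under which the multiplication maps of
$R(X_i)$ converge to those of $R(X)$. In particular
$\dim R_m(X)=1+\frac12dm(m+1)$.
\end{lem}

\begin{proof}
The Sobolev constants of the $X_i$ are uniformly bounded, so Moser iteration
gives $\sup|s|\le C_m\|s\|_{L^2}$ for $s\in R_m(X_i)$. Hence orthonormal bases
of $R_m(X_i)$ converge smoothly on the regular locus of $X$ to elements of
$R_m(X)$. The sup bound prevents loss of mass at the singular points, so the
limits are orthonormal. Products of sections converge to the products of the
limits.

It remains to see that the limits span $R_m(X)$. A section $s\in R_m(X)$ is
bounded. Since the singularities are isolated and the real dimension is four,
there is a cut-off function $\chi$ that vanishes near them and satisfies
$\|d\chi\|_{L^2}+\|1-\chi\|_{L^2}<\epsilon$. For large $i$, transplanting
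$\chi s$ gives a smooth section of $-mK_{X_i}$ whose $\bar\partial$ has $L^2$
norm $O(\epsilon)$. By H\"ormander's estimate for
$K_{X_i}+(m+1)(-K_{X_i})$, it lies within $O(\epsilon)$ of a holomorphic
section. Thus $s$ lies within $O(\epsilon)$ of the span of the limits, for
every $\epsilon>0$.
\end{proof}

A surjective linear map stays surjective under a small perturbation, and its
kernel varies continuously. So if we approximate generators of $R(X)$ by
elements of $R(X_i)$, the relations converge in each degree. We refer to this
as \emph{convergence of equations}.

Suppose now that $d\le2$, and put $e=4-d$. The ring of a smooth surface is
$S[w]/(w^2-F)$, where $\deg w=e$ and $S$ is a polynomial ring. The weights of
$S$ are $(1,1,1)$ for $d=2$ and $(1,1,2)$ for $d=1$.

\begin{lem}\label{involution}
Let $d\le2$ and let $X_i\in M_d^0$ converge to $X$. Then
$$R(X)=S[w]/(w^2-F),\qquad \deg w=e,\quad F\in S_{2e},$$
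where $S$ has the same Hilbert series as $S(X_i)$. The map $w\mapsto-w$ is
induced by a holomorphic isometry $\sigma$ of $X$. The spaces $S_m$ and the
element $w$ are limits of those of $X_i$.
\end{lem}

\begin{proof}
On $X_i$ the map $w\mapsto-w$ is induced by the Geiser or Bertini involution
$\sigma_i$, with a unitary lift to $-K_{X_i}$. This is an isometry by
uniqueness of the metric. By Arzel\`a--Ascoli the $\sigma_i$ converge to a
holomorphic isometric involution $\sigma$ of $X$, and the eigenspaces in $R_m$
converge too. Write $R(X)=S\oplus R^-$ for the decomposition into eigenspaces,
and let $w$ span the line $R^-_e$. Since $R(X)$ is a domain, $wS$ has the same
Hilbert series as $R^-$. Hence $R^-=wS$.
\end{proof}

We now recall the algebraic consequences of the K\"ahler--Einstein condition.
Let $(Y,B)$ be a two-dimensional log Fano pair, polarized by $-r(K_Y+B)$. Let
$(\cY,\cL)$ be a normal test configuration, compactified trivially over
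$\infty\in\PP^1$, and let $\cB$ be the closure of $B\times\C^*$. Up to a
positive factor, its Donaldson--Futaki invariant is
\begin{equation}\label{eq:DF}
\DF(\cY,\cB,\cL)=(K_{\cY/\PP^1}+\cB)\cdot\cL^2+\tfrac{2}{3r}\,\cL^3 .
\end{equation}
See \cite[Section 3]{BHJ}.

\begin{thm}\label{input}
\leavevmode
\begin{enumerate}
\item \emph{(Berman \cite[Theorem 1.1 and Section 4]{Ber}.)} If $(Y,B)$ has a
weak K\"ahler--Einstein metric, then $\DF\ge0$ for every normal test
configuration. Equality holds only if $(\cY,\cB)\cong(Y,B)\times\C$ over $\C$.
\item \emph{(Fujita--Odaka \cite[Theorem 3.5]{FO}.)} A K-semistable log Del
Pezzo surface has $\alpha$-invariant at least $\frac13$. In particular, on a
K\"ahler--Einstein one, every member of $|-K_X|$ has multiplicity at most $3$
along every curve.
\item \emph{(Liu \cite[Theorem 3]{Liu}.)} If a K\"ahler--Einstein log Del Pezzo
surface has a singularity $\C^2/\Gamma$, with $\Gamma$ acting freely off the
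origin, then $|\Gamma|\,K_X^2\le9$.
\end{enumerate}
\end{thm}

When $B=0$, Donaldson's definition \cite{Do} applies to every test
configuration, normal or not. It depends only on the weights of $\C^*$ on
$H^0(\cY_0,k\cL)$ for large $k$. By Riemann--Roch it is also given by
\eqref{eq:DF} when $\cY$ is Gorenstein.

\begin{lem}\label{zero}
Let $X$ be a K\"ahler--Einstein log Del Pezzo surface. Let $X_0$ be the central
fibre of a test configuration for $(X,-rK_X)$, and assume that $X_0$ is
Cohen--Macaulay. If $\DF=0$, then $X_0\cong X$. Moreover $\DF=0$ whenever the
weights on $X_0$ agree with those of a $\C^*$-action on some
K\"ahler--Einstein log Del Pezzo surface.
\end{lem}

\begin{proof}
Normalization strictly lowers $\DF$ unless it is an isomorphism in codimension
one \cite[Proposition 3.15]{BHJ}. The total space is Cohen--Macaulay, so
$\DF=0$ and Theorem \ref{input}(1) force it to be normal, and then to be a
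product. For the last statement, an action and its inverse have opposite
invariants, and on a K\"ahler--Einstein surface both are non-negative.
\end{proof}

\section{Algebro-geometric properties of the limits}\label{sec:AG}

\subsection{Classification of the anticanonical rings}

\begin{thm}\label{class}
Let $X\in M_d^{GH}$. For $d\le2$ let $S$ be as in Lemma \ref{involution}.
\begin{itemize}
\item If $d=4$, then $X$ is an intersection of two quadrics in $\PP^4$ with at
worst $A_1$ singularities.
\item If $d=3$, then $X$ is a cubic in $\PP^3$ with at worst $A_1$ and $A_2$
singularities.
\item If $d=2$, then $S=\C[x_1,x_2,x_3]$ or $S=\C[x_1,x_2,x_3,u]/(q)$. Here
$\deg x_j=1$, $\deg u=2$, and $q(x_1,x_2,x_3)$ is a non-degenerate quadratic
form.
\item If $d=1$, then $S=\C[x,y,z]$ or $S=\C[x,y,z,u]/(xz-y^3)$. Here $x,y,z,u$
have degrees $1,1,2,3$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose first that $d\ge3$. By Theorem \ref{input}(3), the singularities are of
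type $A_1$, $A_2$ or $\frac13(1,1)$, and only $A_1$ can occur if $d=4$. Let $k$
be the number of points of type $\frac13(1,1)$, and let $f\colon X'\to X$ be
the minimal resolution. Then $-2K_{X'}=\lceil-2f^*K_X\rceil$, so
Kawamata--Viehweg vanishing gives
$$h^0(X,-K_X)=h^0(X',-K_{X'})=1+K_{X'}^2=1+d-k/3 .$$
By Lemma \ref{rings} we get $k=0$. Thus $X$ has Du Val singularities, and its
anticanonical model is as stated by \cite{HW}.

Now let $d\le2$. Note that $R_1=S_1$ has dimension $d+1$. If $R_1$ contains
three algebraically independent elements, then $d=2$, and they generate $S$ by
comparison of Hilbert series. Otherwise $|-K_X|$ maps $X$ to a curve. As $X$
is rational, Stein factorization gives a rational map
$\varphi\colon X\dashrightarrow\PP^1$ such that $\C(\PP^1)$ is algebraically
closed in $\C(X)$ and contains all ratios of elements of $R_1$. Fix
$0\ne s\in R_1$ and define a graded subring $A\subset R$ by
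$$A_m=R_m\cap\C(\PP^1)\,s^m .$$
Then $A_1=R_1$, and a homogeneous element of $R$ that is not in $A$ is
transcendental over $A$.

We describe $A$ by a $\Q$-divisor on $\PP^1$, as in \cite{Dem}. Write
$\varphi^*p=\sum m_EE$ for $p\in\PP^1$, where $E$ runs over the curves of $X$
lying over $p$. This sum is not empty, because on a resolution a whole fibre
cannot be exceptional. Let $a_E$ be the multiplicity of $\dv(s)$ along $E$, and
put
$$D=\sum_pD_p\,p,\qquad D_p=\min_{E\text{ over }p}\ \frac{a_E}{m_E}.$$
For $g\in\C(\PP^1)^*$, the section $gs^m$ is regular exactly when
$\dv(g)+mD\ge0$. So $A_m=H^0(\PP^1,\lfloor mD\rfloor)$, and
$\deg\lfloor D\rfloor=d$. The ratios of elements of $R_1$ therefore generate
$\C(\PP^1)$, and so $A\subset S$.

Suppose that $D_p$ has fractional part $\theta>0$, and let $E$ attain the
minimum in its definition. Then $m_E\theta$ is a positive integer, and hence
$m_E\ge2$. Choose $g$ with $\dv(g)+\lfloor D\rfloor=d\cdot p$. The section
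$gs\in R_1$ vanishes along $E$ to order $m_E(d+\theta)$. By Theorem
\ref{input}(2),
$$3\ \ge\ m_Ed+m_E\theta\ \ge\ 2d+1 .$$
This forces $d=1$, $m_E=2$ and $\theta=\frac12$. If $d=1$ and there are $k$
such points $p$, then $3+k=\dim A_2\le\dim S_2=4$. So only three cases remain.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
$d$ & $D$, up to linear equivalence & $A$ & least $m$ with $A_m\ne S_m$\\ \hline
$2$ & $2p$ & $\C[x_1,x_2,x_3]/(q)$ & $2$\\
$1$ & $p$ & $\C[x,y]$ & $2$\\
$1$ & $\frac32p$ & $\C[x,y,z]/(xz-y^3)$ & $3$
\end{tabular}
\end{center}
In each case choose $u\in S_m\setminus A_m$, with $m$ as in the last column.
Then $A[u]$ is a polynomial ring over $A$. Its Hilbert series is that of $A$
divided by $1-t^m$, which in each case is the Hilbert series of $S$. Hence
$S=A[u]$.
\end{proof}

\subsection{Comparison with Chow weights}\label{sec:weights}

Let $\lambda$ be a one-parameter subgroup of $SL(N+1)$, with weights
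$r_0,\dots,r_N$ on the coordinates of $\PP^N$. For a non-zero vector $v$ in a
representation, let $-\mu(v)$ be the least weight occurring in $v$, and let
$v_0$ be the component of that weight. By the Hilbert--Mumford criterion
\cite{GIT,Kempf}, $[v]$ is semistable if and only if $\mu(v)\ge0$ for all
$\lambda$. It is stable if and only if $\mu(v)>0$ for all non-trivial
$\lambda$. It is polystable if and only if it is semistable and $[v_0]$ lies in
the orbit of $[v]$ whenever $\mu(v)=0$. For a cycle $Y\subset\PP^N$ we write
$\mu(Y)$ for the value of $\mu$ on its Chow form.

Put $\mathcal E=\bigoplus\cO_{\PP^1}(r_j)$, a bundle of degree zero. Let $\cL$
be the tautological bundle on $\PP(\mathcal E)$, and let $\fib$ be the class of
a fibre. The compactified test configuration $\cY\subset\PP(\mathcal E)$
defined by $\lambda$ is the closure of $Y\times(\PP^1\setminus\{0\})$. For a
hypersurface $\{g=0\}$ it is cut out by a section of
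$(\deg g)\cL+\mu(g)\fib$. In general, by \cite[Section 2]{Mum},
\begin{equation}\label{eq:chow}
\mu(Y)=\cL^{\dim Y+1}\cdot\cY .
\end{equation}

The next inequality is in the spirit of the slope inequalities of
\cite{CH,CTV}.

\begin{lem}\label{slope}
Let $\pi\colon\cY\to\PP^1$ be a fibration of a normal projective threefold, and
let $\cL$ be relatively ample and relatively base point free. Assume that the
complete linear system of $\cL$ embeds the general fibre as a normal surface of
degree $\delta$ in $\PP^{\delta+1}$. Then
$$K_{\cY/\PP^1}\cdot\cL^2\le-2\deg\pi_*\cL .$$
\end{lem}

\begin{proof}
A general hyperplane section of the general fibre is a rational normal curve,
so $K_{\cY/\PP^1}\cdot\cL\cdot\fib=-\delta-2$. Hence adding $c\fib$ to $\cL$
changes both sides by $-2c(\delta+2)$. We may therefore assume that $\pi_*\cL$
is globally generated and that $\cL$ is ample and base point free.

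Two general sections of $\cL$ cut out a smooth irreducible curve $\Gamma$ in
the smooth locus of $\cY$. They also span a subbundle
$\cO^2\subset\pi_*\cL$. The restriction map
$$\pi_*\cL/\cO^2\longrightarrow\pi_*(\cL|_\Gamma)$$
is a map between bundles of rank $\delta$. It is generically an isomorphism,
because a general fibre of $\Gamma$ consists of $\delta$ points spanning a
$\PP^{\delta-1}$. So it is injective, and
$$\chi(\cL|_\Gamma)\ \ge\ \chi(\pi_*\cL)-2=\deg\pi_*\cL+\delta .$$
On the other hand, Riemann--Roch and adjunction give
$$\chi(\cL|_\Gamma)=\cL^3-\tfrac12(K_\cY+2\cL)\cdot\cL^2
=-\tfrac12K_{\cY/\PP^1}\cdot\cL^2+\delta .\qedhere$$
\end{proof}

\begin{prop}\label{pair}
Let $Y\subset\PP^{\delta+1}$ be a normal surface of degree $\delta$, embedded
by a complete linear system $|H|$. Let $C\subset Y$ be a reduced curve with
$-2(K_Y+\frac12C)\sim H$. If $(Y,\frac12C)$ has a weak K\"ahler--Einstein
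metric, then the pair of Chow forms of $Y$ and $C$ is polystable with respect
to $\cO(2,3)$.
\end{prop}

\begin{proof}
Given $\lambda$, let $\pi\colon\cY\to\PP^1$ be the normalization of the test
configuration of $Y$, and let $\cC\subset\cY$ be the closure of
$C\times\C^*$. The map $\mathcal E\to\pi_*\cL$ is an isomorphism away from $0$.
So $\ell:=\deg\pi_*\cL$ is the length of its cokernel. By \eqref{eq:DF} with
$r=2$, together with \eqref{eq:chow} and Lemma \ref{slope},
$$\DF=K_{\cY/\PP^1}\cdot\cL^2+\tfrac12\mu(C)+\tfrac13\mu(Y)
\le-2\ell+\tfrac12\mu(C)+\tfrac13\mu(Y).$$
In other words,
$$2\mu(Y)+3\mu(C)\ \ge\ 6\DF+12\,\ell .$$
By Theorem \ref{input}(1) the left side is non-negative. If it is zero, then
$(\cY,\cC)\cong(Y,C)\times\C$ over $\C$, and $\mathcal E=\pi_*\cL$. The central
fibre is then a copy of $(Y,C)$ embedded by the complete system $|H|$. Thus the
limit of the pair lies in its orbit.
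\end{proof}

\subsection{Moduli spaces}

For a log Del Pezzo surface $X$, let $\Def(X)$ be the space of first order
$\Q$-Gorenstein deformations. If $X$ is $\Q$-Gorenstein smoothable, then these
deformations are unobstructed and the general one is smooth
(\cite[Theorem 3.9]{KS}, \cite[Proposition 3.1]{HP}). If in addition $\Aut(X)$
is reductive, a point of $\Def(X)\git\Aut(X)$ near $0$ parametrizes the fibre
of the equivariant semi-universal family over the corresponding closed orbit.

\begin{defi}[cf.\ \cite{OSS}]\label{def:moduli}
A compact analytic space $M$ is a \emph{moduli space} of log Del Pezzo surfaces
if its points are labelled by distinct isomorphism classes of $\Q$-Gorenstein
smoothable log Del Pezzo surfaces with reductive automorphism groups, with the
following property. Each point $[X]$ has a neighbourhood that is biholomorphic
to a neighbourhood of $0$ in $\Def(X)\git\Aut(X)$, by a map that takes $[X]$ to
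$0$ and preserves the surfaces parametrized.
\end{defi}

Let $P_d$ be the space of equations of smooth Del Pezzo surfaces of degree $d$:
pairs of quadrics, cubics, or the polynomials $F$ of Section \ref{sec:GH}. It
is Zariski open in a vector space, hence connected. We write $X_p$ for the
surface defined by $p\in P_d$. There is a natural morphism
$\iota\colon P_d\to Z_d$, and $G_d\cdot\iota(P_d)$ is dense in $Z_d$. Two
points of $\iota(P_d)$ lie in the same orbit exactly when the surfaces are
isomorphic.

\begin{thm}\label{criterion}
Suppose that an orbit $o(X)\subset Z_d$ is assigned to every $X\in M_d^{GH}$,
and that the following conditions hold.
\begin{enumerate}
\item[(a)] Each $o(X)$ is polystable, and each $\iota(p)$ is stable.
\item[(b)] The assignment is injective, and $\iota(p)\in o(X)$ if and only if
$X\cong X_p$.
\item[(c)] If $X_i\in M_d^0$ converge to $X$, then along a subsequence suitable
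points of $o(X_i)$ converge to a point of $o(X)$.
\end{enumerate}
Then $M_d\to Z_d^{ss}\git G_d$ is bijective and every polystable orbit has the
form $o(X)$. Theorem \ref{MT} holds, with $o(X)$ parametrizing $X$.
\end{thm}

\begin{proof}
Put $M'=Z_d^{ss}\git G_d$. Let $\nu\colon M_d\to M'$ be the normalization, and
let $\rho\colon P_d\to M'$ be the dominant morphism induced by $\iota$. Its
fibres are the isomorphism classes, so $\dim M'=10-2d$.

\emph{Step 1: the homeomorphism.} By (a), (b), (c) and Remark \ref{dense}, the
orbits $o(X)$ define a continuous injection $\Phi\colon M_d^{GH}\to M'$. Its
image is compact. By (a) and (b), the set of $p$ for which $X_p$ is
K\"ahler--Einstein equals $\rho^{-1}(\Phi(M_d^{GH}))$, and so it is closed. It
is also open, and it is non-empty by Theorem \ref{TY}. Hence it is all of
$P_d$. The image of $\Phi$ is therefore closed and contains the dense set
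$\rho(P_d)$. So $\Phi$ is a homeomorphism, and we use it to identify $M_d^{GH}$
with $M'$.

\emph{Step 2: a map to the Kuranishi quotient.} By Theorem \ref{class}, the
ring of each $X\in M_d^{GH}$ is generated in degrees at most $3$. Hence
$\bigoplus_kR_{6k}$ is generated by $R_6$, and $|-6K_X|$ embeds $X$ in a fixed
$\PP^n$. Let $\cH$ be the closure, in the Hilbert scheme of $\PP^n$, of the set
of smooth surfaces embedded in this way. By Lemma \ref{rings} and Remark
\ref{dense}, orthonormal bases of $R_6$ define a continuous map
$\tau\colon M'\to\cH/U(n+1)$.

Fix $X$, embedded by an orthonormal basis, and put $G=\Aut(X)$. An arc in $\cH$
through $[X]$ with smooth general member is a $\Q$-Gorenstein smoothing, since
$\cO(1)$ agrees with $-6K$ on the general fibre and $X$ is normal. Also
$\cO_X$ and $\cO_X(1)$ have no higher cohomology. So near $[X]$ the space $\cH$
is the smooth space of embedded $\Q$-Gorenstein deformations, and the normal
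space to the orbit of $[X]$ is $\Def(X)$. As $G$ is reductive, Luna's
construction \cite{Luna} gives a $G$-invariant slice $T\subset\cH$ through
$[X]$ for which
$$PGL(n+1)\times^GT\longrightarrow\cH$$
is a local isomorphism. After shrinking $T$ analytically, we identify it
equivariantly with a star-shaped saturated neighbourhood of $0$ in $\Def(X)$,
over which all the surfaces $X_s$ are normal and hence Cohen--Macaulay.

The displayed map is injective on the compact $U(n+1)$-orbit of $[1,0]$, hence
on an invariant neighbourhood of this orbit. Invert it there and project to
$T\git G$. This gives a holomorphic $U(n+1)$-invariant map $\kappa$ from a
neighbourhood of $U(n+1)\cdot[X]$ in $\cH$ to $T\git G$, which is locally
constant along $PGL(n+1)$-orbits. Then $\theta=\kappa\circ\tau$ is a continuous
map from a neighbourhood $W$ of $[X]$ in $M'$ to $T\git G$.

We claim that $\theta(X')$ parametrizes $X'$; in particular $\theta$ is
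injective. By construction $X'\cong X_s$ for some $s\in T$ over $\theta(X')$. A
one-parameter subgroup $\lambda$ of $G$ degenerates $s$ to a point $s_0$ with
closed orbit. Since $\lambda$ fixes the segment from $0$ to $s_0$, it has the
same weights on $X_{s_0}$ as on $X$. Lemma \ref{zero} gives $X_{s_0}\cong X'$,
as claimed.

\emph{Step 3: this map is a chart.} Near a point $p\in\rho^{-1}(W)$, choose a
holomorphic frame of the bundle of spaces $R_6$ that is orthonormal at $p$.
Nearby it differs from an orthonormal frame by a matrix close to the identity.
So it can be used to compute $\theta\circ\rho$, which is therefore holomorphic.
Since $\rho$ is generically a submersion, $\theta$ is holomorphic off a nowhere
dense analytic subset. By Riemann's extension theorem, $\theta\circ\nu$ is
holomorphic on $\nu^{-1}(W)$.

We have $\dim T=\dim G+10-2d$, and a general point of $T$ has finite
stabilizer. So the normal space $T\git G$ has dimension at most $10-2d$. As
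$\theta\circ\nu$ has finite fibres, the dimensions are equal and
$\theta\circ\nu$ is open. Suppose that two points had the same image. Then
disjoint neighbourhoods of them would have images sharing an open set $O$, and
$\nu$ would fail to be injective over every point of the non-empty open set
$\theta^{-1}(O)$. This is impossible for a normalization. Hence $\nu$ is
bijective, and $\theta\circ\nu$ is an injective holomorphic map between normal
spaces of the same dimension. It is thus an open embedding, and $M_d$ is a
moduli space.

Finally, these charts show that the smooth surfaces form an open subset of
$M_d$ in the analytic topology. This subset is $\nu^{-1}(\rho(P_d))$, which is
constructible and dense. So it is Zariski open.
\end{proof}

\section{Degrees four and three}\label{sec:43}

Let $d\ge3$. For $X\in M_d^{GH}$, let $o(X)$ be the orbit of the equations of
its anticanonical model, which is described in Theorem \ref{class}. Condition
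(b) of Theorem \ref{criterion} is clear, and (c) is convergence of equations.

For (a) we use two classical facts. Smooth cubic surfaces are stable, and
cubics with only $A_1$ and $A_2$ singularities are semistable
\cite[Section 1]{Mum}. Smooth intersections of two quadrics in $\PP^4$ are
stable, and those with only $A_1$ singularities are semistable \cite{AM,MM}.
Thus $o(X)$ is semistable.

Let $\lambda$ be a one-parameter subgroup with $\mu=0$, so that the limit is
semistable too. A pencil of quadrics with common factor $x_0$ is destabilized
by the weights $(4,-1,-1,-1,-1)$. So for both values of $d$ the limit is a
complete intersection $X_0$. The test configuration
$\cX\subset\PP(\mathcal E)$ is then cut out by sections of
$d_j\cL+k_j\fib$, where the $d_j$ are the degrees of the equations and
$\sum k_j=\mu=0$. Since all the $d_j$ are equal and $\deg\mathcal E=0$, we get
$$\cL^3\cdot\cX=0,\qquad K_{\cX/\PP^1}=-\cL .$$
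Therefore $\DF=0$. By Lemma \ref{zero} we have $X_0\cong X$, and so the limit
lies in $o(X)$. This proves (a), and with it Theorem \ref{MT} for $d=3,4$.

\section{Degrees two and one}\label{sec:21}

\subsection{The pair attached to a limit}\label{sec:pairs}

Let $d\le2$ and let $X_i\in M_d^0$ converge to $X$. Write
$R(X)=S[w]/(w^2-F)$ as in Lemma \ref{involution}. In this subsection we exclude
the case $S=\C[x,y,z,u]/(xz-y^3)$, which we call \emph{exceptional}. By Theorem
\ref{class}, the space $S_2$ embeds $Y=\Proj S=X/\sigma$ as a surface of degree
$2d$ in $\PP^{2d+1}$. It is the Veronese surface, the cone $\PP(1,1,4)$ over
the rational normal quartic, or the quadric cone. Let $H$ be the hyperplane
class and put $C=\{F=0\}$. The curve $C$ is reduced because $X$ is normal.

The ideals of $Y$ and $C$ in degree $k$ are the kernels of the surjections from
$\Sym^kS_2$ to $S_{2k}$ and to $S_{2k}/FS_{2k-2e}$. By convergence of
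equations, the pairs $(Y_i,C_i)$ attached to $X_i$ converge to $(Y,C)$ in the
Hilbert schemes, and hence so do their Chow forms. Thus $(Y,C)$ is a point of
$Z_d$, and we let $o(X)$ be its orbit.

\begin{lem}\label{pairs}
The orbit $o(X)$ is polystable. It depends only on $X$, and it determines $X$.
\end{lem}

\begin{proof}
The double cover $X\to Y$ is branched in codimension one exactly along $C$, and
$H$ pulls back to $-2K_X$. Hence $-2(K_Y+\frac12C)\sim H$. Since $\sigma$ is an
isometry, the metric of $X$ descends to a weak K\"ahler--Einstein metric on
$(Y,\frac12C)$. Proposition \ref{pair} now gives polystability.

In all three cases $S=\bigoplus_mH^0(Y,m\Lambda)$, where $\Lambda$ is the unique
Weil divisor class with $2\Lambda\sim H$. So the pair determines $S$, and it
determines $F$ up to a scalar. Hence it determines $X$.

It remains to show that the pair does not depend on $\sigma$. Let $A$ be the
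subring $\C[R_1]$ if $d=2$, and $\C[R_1,R_2]$ if $d=1$. If $S$ is a polynomial
ring, then $S=A$; otherwise $\dim A=2$. So $X$ determines which case of Theorem
\ref{class} occurs. In the polynomial cases it also determines $S$, and
therefore $\sigma$.

In the remaining case $X$ is the hypersurface
$$w^2=\alpha u^2+g_4(s,t)\,u+g_8(s,t)\qquad\text{in }\PP(1,1,4,4),$$
where the subscripts are the degrees of the binary forms. Suppose that
$\alpha=0$. Then the chart $u=1$ is a quotient of $\{w^2=g_4+g_8\}$ by $\Z/4$,
acting freely off the origin. This double point is not Du Val, because its
branch curve has multiplicity at least $4$. So it is not log terminal, which is
a contradiction. We can therefore complete the square and write
$$R=A[u,w]/(w^2-u^2-g),\qquad g\in A_4 .$$
Up to a scalar, $g$ is the discriminant of the conic relation over $A$
satisfied by any two elements of $R_2$ that give a basis of $R_2/A_2$. It thus
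depends only on $X$, and so does the pair
$(\PP(1,1,4),\{u^2+g=0\})$.
\end{proof}

\subsection{Degree two}

There is no exceptional case when $d=2$. So Section \ref{sec:pairs} verifies
all the conditions of Theorem \ref{criterion}, except for the stability of the
smooth pairs.

By Kempf's theorem \cite{Kempf}, the stabilizer of an unstable point lies in a
proper parabolic subgroup. The stabilizer of the Veronese surface $Y$ acts
irreducibly on $\C^6$, so $\mu(Y)\ge0$ for all $\lambda$. A smooth branch curve
$C$ has genus $g=3$ and is embedded by a complete linear system of degree
$8>2g$. It is therefore Chow stable \cite[Theorem 4.15]{Mum}. Hence
$2\mu(Y)+3\mu(C)>0$ for every non-trivial $\lambda$. This proves Theorem
\ref{MT} for $d=2$.

\subsection{Degree one}

\subsubsection{Stable pairs}
The quadric cone $Q$ is unstable, so here one more estimate is needed.

\begin{lem}\label{stable}
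Let $C$ be a cubic section of $Q\subset\PP^3$ that avoids the vertex, is Chow
semistable, and has no point of multiplicity at least three. Then $(Q,C)$ is a
stable point of $Z_1$.
\end{lem}

\begin{proof}
Let $q$ be the equation of $Q$, so that $\mu(Q)=\mu(q)$. Let $v$ be the vertex,
scaled so that $\adj(q)=v\otimes v$. Regard the Chow form $\mathrm{Ch}$ of $C$
as a form of degree six on lines, and put
$$\Psi(q,\mathrm{Ch})(\xi)=\mathrm{Ch}(v\wedge\xi),\qquad \xi\in\C^4 .$$
This expression is cubic in $v\otimes v$. So $\Psi$ is an $SL(4)$-equivariant
polynomial map of bidegree $(9,1)$ in $(q,\mathrm{Ch})$. The line joining $v$
to $\xi$ meets $C$ exactly when $\xi\in Q$. Hence $\Psi(q,\mathrm{Ch})=cq^3$
with $c\ne0$. Comparing least weights gives $3\mu(Q)\le9\mu(Q)+\mu(C)$, that
is,
$$6\mu(Q)+\mu(C)\ge0 .$$
Equality requires $\Psi(q_0,\mathrm{Ch}_0)\ne0$, and then $q_0$ has rank three.
It follows that
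$$2\mu(Q)+3\mu(C)=\tfrac13\bigl(6\mu(Q)+\mu(C)\bigr)+\tfrac83\mu(C)\ge0 .$$

Suppose that this vanishes for a non-trivial $\lambda$. Then
$\mu(C)=\mu(Q)=0$, and $q_0$ is a $\lambda$-invariant form of rank three. The
weights of $\lambda$ sum to zero. So in suitable coordinates they are
$(a,0,0,-a)$ with $a>0$, and $q_0=x_0x_3-x_1^2$. The terms of $q$ of positive
weight are multiples of $x_0$, so
$q=x_0(x_3+l(x_0,x_1,x_2))-x_1^2$ with $l$ linear. Replacing $x_3$ by $x_3+l$
conjugates $\lambda$ within its parabolic subgroup, which does not change
$\mu$. We may thus assume that $q=q_0$.

Write $(x_0,x_1,x_2,x_3)=(y^2,xy,z,x^2)$ and $C=\{F(x,y,z)=0\}$. By
\eqref{eq:chow} we have $\mu(C)=3\mu(Q)+2\mu(F)$, so $\mu(F)=0$. Every monomial
$x^iy^jz^k$ of $F$ then has $j\ge i$. Since $i+j+2k=6$, this gives $j+k\ge3$.
So $C$ has multiplicity at least three at $(1:0:0)$, contrary to assumption.
\end{proof}

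The lemma applies to the branch curve of a smooth surface. Indeed this is a
smooth canonical curve of genus four, and hence is Chow stable
\cite[Theorem 3.1]{CJL1}.

It also applies to the curve $C^a$ of \eqref{eq:Ca}. This curve avoids the
vertex, and its only singularity is the double point $y=z=0$. For $t\ne0$ it is
projectively equivalent to $(xz-y^3)^2+tz^3=0$, which tends to twice a twisted
cubic as $t\to0$. The twisted cubic is Chow semistable, again by Kempf's
theorem. Semistability is an open condition, so $C^a$ is Chow semistable. We
conclude that $(Q,C^a)$ is stable.

\subsubsection{The exceptional case}

\begin{exa}[\cite{OSS}]\label{ex:toric}
Let $X^T$ be the quotient of $\PP^2$ by $\Z/9$ acting with weights $(0,1,-1)$.
The action is free in codimension one, and the Fubini--Study metric descends to
$X^T$. The ring $R(X^T)$ consists of the invariant polynomials in
$z_1,z_2,z_3$ of degree divisible by three. It is generated by
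$$x=z_1^3,\quad y=z_1z_2z_3,\quad z=(z_2z_3)^3,\quad w+u=z_2^9,\quad
w-u=z_3^9,$$
with the relations $xz=y^3$ and $w^2=u^2+z^3$. Both relations are homogeneous
for the $\C^*$-action with weights
\begin{equation}\label{eq:wt}
\mathrm{wt}(x,y,z,u,w)=(0,2,6,9,9).
\end{equation}
\end{exa}

\begin{lem}\label{exceptional}
Let $X_i\in M_1^0$ converge to a surface $X$ in the exceptional case. Then
$X\cong X^T$, and in suitable coordinates the pairs $(Q,C_i)$ attached to $X_i$
converge to $(Q,C^a)$. Moreover, the double cover $X^a$ defined by $(Q,C^a)$
has no K\"ahler--Einstein metric.
\end{lem}

\begin{proof}
The surface $X$ is given by $xz=y^3$ and $w^2=F(x,y,z,u)$. For the weights
\eqref{eq:wt}, the monomials $u^2$ and $z^3$ have weight $18$. Every other
monomial of degree six in $x,y,z,u$ has smaller weight. So the substitution
\begin{equation}\label{eq:sub}
(x,y,z,u,w)\longmapsto(x,\ t^{-2}y,\ t^{-6}z,\ t^{-9}u,\ t^{-9}w)
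\end{equation}
degenerates $X$, as $t\to0$, to a complete intersection
$$X_0:\qquad xz=y^3,\qquad w^2=\alpha u^2+\beta z^3 .$$
The weights on the ring of $X_0$ do not depend on $\alpha$ and $\beta$, so they
agree with those on $X^T$. Lemma \ref{zero} gives $X\cong X_0$. In particular
$X_0$ is a normal variety, which forces $\alpha\beta\ne0$. After rescaling the
variables we have $\alpha=\beta=1$, so $X\cong X^T$.

Approximate $x,y,z,u$ by elements of $S(X_i)$, and $w$ by the anti-invariant
generator of $R(X_i)$. By convergence of equations, these elements satisfy
relations
$$l_i(x,y)\,z-c_i(x,y)=\epsilon_iu,\qquad w^2=F_i(x,y,z,u),$$
where $l_i\to x$, $c_i\to y^3$, $\epsilon_i\to0$ and $F_i\to F$. Taking $l_i$
as the new $x$, we may assume that $l_i=x$. For large $i$ the elements $x,y,z$
freely generate the polynomial ring $S(X_i)$, so $\epsilon_i\ne0$. Now apply
\eqref{eq:sub} with $t^3=\epsilon_i$. After clearing powers of $t$, the
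relations become
$$u=xz-y^3+o(1),\qquad w^2=u^2+z^3+o(1),$$
where the first error term involves only $x$ and $y$. Eliminating $u$ shows
that the sextics defining $C_i$ converge to $(xz-y^3)^2+z^3$.

Finally, the equations $xz-y^3=t^3u$ and $w^2=u^2+z^3$ define a test
configuration for $X^a$ with central fibre $X^T$. These two surfaces are not
isomorphic, because $\C[R_1,R_2]$ has dimension three for the first and two for
the second. By Lemma \ref{zero}, $X^a$ is not K\"ahler--Einstein.
\end{proof}

In the exceptional case we define $o(X)$ to be the orbit of $(Q,C^a)$. We can
now check the conditions of Theorem \ref{criterion}. Condition (a) follows from
Lemmas \ref{pairs} and \ref{stable}. Condition (b) follows from Lemma
\ref{pairs}, since $C^a$ is singular and $X^a\notin M_1^{GH}$. Condition (c)
follows from Section \ref{sec:pairs} and Lemma \ref{exceptional}. This proves
Theorem \ref{MT} for $d=1$, and completes the proof in all degrees.\qed

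\section{Further discussion}\label{sec:further}

\subsection{Comparison with the earlier construction}
The spaces built in \cite{OSS} are also normal and homeomorphic to $M_d^{GH}$.
The resulting homeomorphism with our $M_d$ is holomorphic on the locus of
smooth surfaces, so it is an isomorphism. The lists of surfaces in \cite{OSS}
are therefore lists of the polystable orbits in $Z_d$. Our proof does not need
these lists, because surjectivity of $\Phi$ shows directly that every
polystable orbit comes from a K\"ahler--Einstein surface.

In \cite{OSS} the space $M_1$ is obtained only as an algebraic space. Its
projectivity has since become known through the general theory \cite{LXZ}. Here
it is a consequence of the definition.

\subsection{Relation with moduli of curves}
The Chow form of a complete intersection of a quadric and a cubic in $\PP^3$
has bidegree $(3,2)$ in the two equations. On such complete intersections, our
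polarization of $Z_1$ thus has bidegree $2(1,0)+3(3,2)=(11,6)$. The slope
$6/11$ is one of the walls in the variation of GIT for canonical curves of
genus four, where it corresponds to the Hassett--Keel model
$\overline M_4(23/44)$ \cite{CJL2}. A relation between $M_1$ and a nearby
Hassett--Keel model was anticipated in \cite{OSS}.

\end{document}
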